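\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\q}{\mathbf{q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Global Lyapunov Function as Potential Function without Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan, Ma, Yuan and Ao showed that every global Lyapunov function is a potential function, using matrices that are in general singular at fixed points. We study when the singularities can be removed, without any nondegeneracy assumption. For the Canonical Form, we give necessary and sufficient conditions for an increasing relabeling of the Lyapunov function to yield $C^k$, analytic or polynomial matrices. Smooth proper functions always qualify, and every smooth system has a smooth complete potential. The Standard Form, with bounded matrices and uniformly positive diffusion, exists exactly when an inequality on closed curves holds. Finally, we construct a globally asymptotically stable polynomial system that has no Standard Form with bounded matrices, whatever continuous potential is chosen.
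\end{abstract}
\maketitle

A Lyapunov function certifies that a system settles down. A potential function also expresses the motion as a balance of friction, a Lorentz-like force and a gradient force \cite{ao}. Yuan, Ma, Yuan and Ao \cite{ymya} proved the two notions equivalent, but their formulas divide by quantities that vanish at fixed points. The same difficulty occurs in the linear-gradient form of McLachlan, Quispel and Robidoux \cite{mqr}, in port-Hamiltonian realizations \cite{ortega,wang}, and in the theorem of B\'arta, Chill and Fa\v{s}angov\'a that a strict Lyapunov function makes a system a gradient system away from its fixed points \cite{bcf}. Regular extensions across a critical point have been obtained when its Hessian is nondegenerate \cite{mqr,karsai}, and Brooks and Maas \cite{bm} characterized gradient structures under that assumption. Karsai, Breiten, Ramme and Schulze \cite{karsai} describe the singularities as a difficult remaining problem, and ask how the energy should be chosen so that a representation exists. In this letter we allow arbitrary sets of fixed points and use the freedom in the energy. This freedom is always enough for one of the two forms in \cite{ymya}, and we show that it can fail completely for the other.

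Throughout, we consider
\begin{align}
\dot{\q}=\f(\q)\,,\qquad \f\in C^\infty(\R^n,\R^n)\,.
\end{align}
We write $Z=\f^{-1}(0)$, $\dot\psi=\nabla\psi\cdot\f$, $E$ for the identity matrix, and $\mathbf{x}\times\mathbf{y}=\mathbf{x}\mathbf{y}^\top-\mathbf{y}\mathbf{x}^\top$.

\begin{definition}[Global Lyapunov Function \cite{ymya}]
A function $\psi\in C^1(\R^n)$ is a global Lyapunov function if $\dot\psi\leqslant0$ everywhere and $\nabla\psi=0$ on $Z$.
\end{definition}

The \textit{Canonical Form} and the \textit{Standard Form} are, respectively,
\begin{align}
[S+T]\,\f&=-\nabla\psi\,,\label{CF}\\
\f&=-[D+Q]\,\nabla\psi\,.\label{SF}
\end{align}
The matrix fields $S,D$ are symmetric and positive semidefinite, and $T,Q$ are antisymmetric. A \textit{potential function} is a function $\psi$ satisfying \eqref{CF}. Wherever $S+T$ is invertible, the choice $D+Q=[S+T]^{-1}$ gives \eqref{SF} together with the generalized Einstein relation $[S+T]D[S-T]=S$. The construction in \cite{ymya} is
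\begin{align}
\label{old}
S=-\frac{\dot\psi}{|\f|^2}E\,,\qquad T=-\frac{\nabla\psi\times\f}{|\f|^2}\,.
\end{align}
If the values of $\psi$ are kept fixed, the singularity may be unavoidable: $\dot q=-q^3$ and $\psi=q^2$ force $S=2/q^2$. We therefore keep only its level sets and their order.

\begin{definition}[Relabeling]
A relabeling of $\psi$ is a function $\rho\circ\psi$, where $\rho:\R\to\R$ is smooth and strictly increasing.
\end{definition}

\begin{theorem}
\label{thm1}
Let $\psi$ be a global Lyapunov function.
\begin{enumerate}
\item[(a)] Let $\psi$ be proper and of class $C^{k+1}$, $0\leqslant k\leqslant\infty$. Some relabeling is a potential function with $S,T\in C^k$ if and only if $\psi(Z)$ contains no interval. This is automatic when $k+1\geqslant n$, and can fail when $k+1=n-1$.
\item[(b)] Let $\f$ and $\psi$ be real-analytic, with $\psi$ proper. Some relabeling is a potential function with $\rho,S,T$ real-analytic if and only if each $\p\in Z$ has a complex neighborhood in which $\psi=\psi(\p)$ at all complex zeros of $\f$.
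\item[(c)] Let $\f$ and $\psi$ be polynomial. Some relabeling is a potential function with $\rho,S,T$ polynomial if and only if $\psi$ takes finitely many values on the complex zeros of $\f$. If $\f$ has degree $d$ and finitely many complex zeros, one can take $\deg\rho\leqslant2d^n+1$.
\end{enumerate}
In each case $S+T$ can be chosen invertible at every point where $\nabla(\rho\circ\psi)\neq0$.
\end{theorem}

The proof replaces \eqref{old} by a formula with no division. An auxiliary vector field of the kind used below appears, with a denominator, in the skew-gradient form of conservative systems \cite{qc}. Put $P=|\f|^2E-\f\f^\top$. Then $P\geqslant0$, and $\ker P=\R\f$ wherever $\f\neq0$.

\begin{lemma}
\label{lem1}
Let $\dot\psi\leqslant0$, let $\av$ be any vector field, and put $h=\av\cdot\f$. The matrices
\begin{align}
\label{new}
S=-\dot\psi\,\av\av^\top+P\,,\qquad T=h\,\av\times\nabla\psi
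\end{align}
satisfy $S\geqslant0$ and $[S+T]\f=-h^2\nabla\psi$. Moreover, $S+T$ is invertible wherever $h\nabla\psi\neq0$.
\end{lemma}
\begin{proof}
We have $S\f=-h\dot\psi\,\av$ and $T\f=h\dot\psi\,\av-h^2\nabla\psi$. If $[S+T]\mathbf{v}=0$, then $\mathbf{v}^\top S\mathbf{v}=0$, so $P\mathbf{v}=0$. Where $h\nabla\psi\neq0$, this makes $\mathbf{v}$ a multiple of $\f$. Since $[S+T]\f\neq0$ there, $\mathbf{v}=0$.
\end{proof}

The next lemma is a version of the flattening device used to smooth Lyapunov functions \cite{wilson}.

\begin{lemma}
\label{lem2}
Let $\psi\in C^r(\R^n)$, $0\leqslant r\leqslant\infty$, and let $B$ be a vector- or matrix-valued $C^r$ function on an open set $\Omega$. Let $C\subset\R$ be closed and contain $\psi(\R^n\setminus\Omega)$. Then there is a smooth $\eta\geqslant0$ with zero set $C$ such that $\eta(\psi)B$, extended by zero, is $C^r$ on $\R^n$.
\end{lemma}
\begin{proof}
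Choose smooth $\eta_j\geqslant0$ with compact supports in $\R\setminus C$, such that the sets $\{\eta_j>0\}$ cover $\R\setminus C$. Each $\eta_j(\psi)B$ vanishes near $\R^n\setminus\Omega$, so it extends to a $C^r$ function. If $\varepsilon_j>0$ decreases fast enough, then $\eta=\sum\varepsilon_j\eta_j$ converges in $C^\infty_{\rm loc}$ and $\sum\varepsilon_j\eta_j(\psi)B$ converges in $C^r_{\rm loc}$.
\end{proof}

For necessity we need a Morse--Sard argument, similar to the one for stationary Aubry sets in \cite{ffr}.

\begin{lemma}
\label{lem3}
Let $F$ be a smooth vector-valued function and $\phi$ a $C^1$ function on an open subset of $\R^n$. If locally $|\nabla\phi|\leqslant\mathrm{const}\cdot|F|$, then $\phi(F^{-1}(0))$ has measure zero.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $Z_j$ be the set where all derivatives of $F$ of order at most $j$ vanish. Near a point of $Z_j\setminus Z_{j+1}$, the set $Z_j$ lies in a smooth hypersurface. The restrictions of $F$ and $\phi$ to that hypersurface satisfy the hypothesis, so $\phi(Z_j\setminus Z_{j+1})$ is null. For $\p$ in a compact subset of $Z_{n-1}$, we have $|F(\q)|=O(|\q-\p|^n)$, hence $|\phi(\q)-\phi(\p)|=O(|\q-\p|^{n+1})$. Covering this subset by $O(\delta^{-n})$ cubes of side $\delta$ bounds the measure of its image by $O(\delta)$.
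\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For sufficiency, it is enough to find $\eta$ and $\av$ in the relevant class, with $\eta\neq0$ on a dense subset of $\R$, such that
\begin{align}
\label{ideal}
\eta(\psi)=\av\cdot\f\,.
\end{align}
Indeed, $\rho(t)=\int_0^t\eta^2$ is then strictly increasing. Lemma \ref{lem1} gives $[S+T]\f=-\nabla(\rho\circ\psi)$ and the invertibility statement.

(a) Since $\psi$ is proper, $\psi(Z)$ is closed. If it contains no interval, apply Lemma \ref{lem2} with $\Omega=\R^n\setminus Z$, $C=\psi(Z)$ and $B=\f/|\f|^2$. Then $\av=\eta(\psi)B$ satisfies \eqref{ideal}. Conversely, if $\rho\circ\psi$ is a potential function with continuous $S,T$, then $\rho(\psi(Z))$ is null by Lemma \ref{lem3}. Hence $\psi(Z)$ contains no interval.

If $\psi\in C^n$, then $\psi(Z)$ is null by the Morse--Sard theorem. For $n\geqslant2$, Whitney \cite{whitney} constructed a $C^{n-1}$ function $\psi$ that is nonconstant on a compact arc $\Gamma$ of critical points. By his extension theorem we may take it smooth off $\Gamma$, and we may make it equal to $|\q|^2$ outside a ball. Choose bump functions $\beta_j\geqslant0$ supported off $\Gamma$ whose positivity sets cover $\R^n\setminus\Gamma$. For small enough $\varepsilon_j>0$, the field $\f=-\sum\varepsilon_j\beta_j\nabla\psi$ is smooth, and its zeros are the critical points of $\psi$. Thus $\psi$ is a proper global Lyapunov function, and $\psi(Z)$ contains an interval.

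(b) Assume the condition. By the analytic Nullstellensatz, near each $\p\in Z$ some power of $\psi-\psi(\p)$ lies in the ideal generated by the components of $\f$. Taking real parts makes the coefficients real. As $\psi$ is proper and locally constant on $Z$, each bounded interval contains finitely many values $c\in\psi(Z)$. By compactness, one exponent $m_c$ serves all points of $Z\cap\psi^{-1}(c)$. A Weierstrass product gives a real entire function $\eta\not\equiv0$ vanishing to order $m_c$ at each $c$. Then \eqref{ideal} is locally solvable everywhere, hence globally solvable by Cartan's Theorem B on $\R^n$ \cite{cartan}.

Conversely, the identity $[S+T]\f=-\nabla(\rho\circ\psi)$ extends to a complex neighborhood of $\p$, where the zeros of $\f$ are therefore critical points of $\rho\circ\psi$. A holomorphic function is locally constant on its critical set, and the zeros of $\rho-\rho(\psi(\p))$ are isolated. The condition follows.

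(c) If the set of values is finite, it is invariant under conjugation, so it is the zero set of a real polynomial $\eta_0$. By Hilbert's Nullstellensatz, a power $\eta$ of $\eta_0$ satisfies \eqref{ideal}. Conversely, the complex zeros of $\f$ are critical points of the polynomial $\rho\circ\psi$. This polynomial has finitely many critical values, and $\rho$ is finite-to-one. Finally, if $\f$ has finitely many complex zeros, the algebra $\R[\q]/(\f)$ has dimension at most $d^n$ by B\'ezout's theorem. The characteristic polynomial $\eta$ of multiplication by $\psi$ on this algebra satisfies \eqref{ideal} by the Cayley--Hamilton theorem.
\end{proof}

A similar construction applies when no Lyapunov function is given. Let $\mathcal R$ be the chain recurrent set of $\f$, defined as in \cite{ghs}. It is invariant and contains all fixed points and periodic orbits. Following Conley \cite{conley}, call a function $\psi$ with $\dot\psi\leqslant0$ \textit{complete} if $\dot\psi<0$ off $\mathcal R$, the set $\psi(\mathcal R)$ is nowhere dense, and the nonempty level sets of $\psi|_{\mathcal R}$ are the chain transitive components. Every smooth vector field on $\R^n$ has a complete $C^\infty$ Lyapunov function \cite{hs,ghs}.

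\begin{theorem}
\label{thm2}
Every smooth system on $\R^n$ satisfies $S\f=-\nabla\phi$, where $\phi$ is a complete $C^\infty$ Lyapunov function and $S$ is a $C^\infty$ symmetric matrix field that is positive definite off $\mathcal R$ and zero on $\mathcal R$.
\end{theorem}
\begin{proof}
Let $\psi$ be smooth and complete, and let $C$ be the closure of $\psi(\mathcal R)$. Then $\psi$ is constant on orbits in $\mathcal R$, so $\mathcal R=\{\dot\psi=0\}$ is closed. If $\mathcal R=\R^n$, then $\psi$ is constant and we take $S=0$.

Otherwise, for each $\p\notin\mathcal R$, add to $\psi$ a small bump supported off $\mathcal R$. Since $C$ is nowhere dense, we can do this so that the resulting function $\psi_\p$ has $\dot\psi_\p<0$ off $\mathcal R$ and $\psi_\p(\p)\notin C$. Off $\mathcal R$, the matrix
\begin{align*}
B_\p=P-\frac{\nabla\psi_\p\nabla\psi_\p^\top}{\dot\psi_\p}
\end{align*}
is positive definite and satisfies $B_\p\f=-\nabla\psi_\p$. Lemma \ref{lem2} gives $\eta_\p$ with zero set $C$ for which $S_\p=\eta_\p(\psi_\p)B_\p$ is smooth on $\R^n$ and zero on $\mathcal R$. If $\rho_\p$ is a primitive of $\eta_\p$, then $S_\p\f=-\nabla(\rho_\p\circ\psi_\p)$, and $S_\p$ is positive definite near $\p$.

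Countably many such neighborhoods, of points $\p_j$, cover $\R^n\setminus\mathcal R$. Choose $\varepsilon_j>0$ so small that
\begin{align*}
S=\sum\varepsilon_jS_{\p_j}\,,\qquad\phi=\sum\varepsilon_j\,\rho_{\p_j}\circ\psi_{\p_j}\,,\qquad\rho=\sum\varepsilon_j\rho_{\p_j}
\end{align*}
converge in $C^\infty_{\rm loc}$. Then $S\f=-\nabla\phi$, and $\dot\phi=-\f^\top S\f<0$ off $\mathcal R$. On $\mathcal R$ we have $\phi=\rho\circ\psi$ with $\rho$ strictly increasing, so $\phi$ is complete.
\end{proof}

We turn to the Standard Form. Bounded matrices in \eqref{SF} require a \emph{lower} bound on $|\nabla\psi|$, which flattening cannot supply. Suppose first that $D$ is uniformly positive definite and $D+Q$ is bounded. By inversion, this is equivalent to \eqref{CF} with $S$ uniformly positive definite and $S+T$ bounded. For $\f\not\equiv0$, define
\begin{align}
\Lambda=\inf_\gamma\frac{\oint|\f(\gamma)|\,|\dot\gamma-\f(\gamma)|\,dt}{\oint|\f(\gamma)|^2\,dt}\,,
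\end{align}
where $\gamma$ runs over closed piecewise $C^1$ curves of any duration with nonzero denominator. Constant curves show that $\Lambda\leqslant1$. The following criterion involves $\f$ alone. Its proof adapts the duality between cycles and Lyapunov functions found in \cite{sullivan,fs}.

\begin{theorem}
\label{thm3}
The Standard Form holds for some $\psi\in C^1(\R^n)$, with $D+Q$ bounded and $D$ uniformly positive definite, if and only if $\Lambda>0$. More precisely, $\Lambda$ is the supremum of those $c\geqslant0$ for which \eqref{CF} can be satisfied with $\psi\in C^1$, $S\geqslant cE$ and $\|S+T\|\leqslant1$. For $c<\Lambda$, one can take $\psi,S,T$ smooth off $Z$.
\end{theorem}
\begin{proof}
Such matrices give $|\nabla\psi|\leqslant|\f|$ and $\dot\psi\leqslant-c|\f|^2$. On any closed curve,
\begin{align*}
0=\oint\nabla\psi\cdot\dot\gamma\,dt\leqslant\oint|\f|\,|\dot\gamma-\f|\,dt-c\oint|\f|^2dt\,,
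\end{align*}
so $c\leqslant\Lambda$. The value $c=0$ is attained by $\psi=0$, $S=T=0$.

Now let $\Lambda>0$, and define
\begin{align*}
A(\gamma)=\int\left(|\f|\,|\dot\gamma-\f|-\Lambda|\f|^2\right)dt\,,\qquad V(\q)=\inf_{\gamma:\,0\to\q}A(\gamma)\,.
\end{align*}
Since $A\geqslant0$ on closed curves, $V$ is finite. Also $V(\q')-V(\q)\leqslant A(\gamma)$ for every curve from $\q$ to $\q'$. Traversing a segment at speed tending to infinity gives
\begin{align}
\label{lip}
|V(\q')-V(\q)|\leqslant|\q'-\q|\max_{[\q,\q']}|\f|\,.
\end{align}
So $V$ is locally Lipschitz, with $|\nabla V|\leqslant|\f|$ almost everywhere. Taking $\gamma$ to be a trajectory gives $\nabla V\cdot\f\leqslant-\Lambda|\f|^2$ almost everywhere.

Fix $\delta>0$ and a locally finite smooth partition of unity $(\beta_j)_{j\geqslant1}$ on $\R^n\setminus Z$ with compact supports. Mollify $V$ at a sufficiently small scale to obtain $V_j$ satisfying, on the support of $\beta_j$,
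\begin{gather*}
|\nabla V_j|\leqslant(1+\delta)|\f|\,,\qquad\dot V_j\leqslant-(\Lambda-\delta)|\f|^2\,,\\
|\nabla\beta_j|\,|V_j-V|\leqslant2^{-j}\delta|\f|\,,\qquad|V_j-V|\leqslant\operatorname{dist}(\cdot,Z)^2\,.
\end{gather*}
Put $\psi=\sum\beta_jV_j$ off $Z$ and $\psi=V$ on $Z$. Since $\sum\nabla\beta_j=0$, off $Z$ we have
\begin{align*}
|\nabla\psi|\leqslant(1+2\delta)|\f|\,,\qquad\dot\psi\leqslant-(\Lambda-2\delta)|\f|^2\,.
\end{align*}
At $\p\in Z$, \eqref{lip} gives $\psi(\q)-\psi(\p)=O(|\q-\p|^2)$. Hence $\psi\in C^1(\R^n)$.

Divide $\psi$ by $1+2\delta$, use \eqref{old} off $Z$, and put $S=E$, $T=0$ on $Z$. Off $Z$, the matrix $S+T$ is a scaled rotation on the span of $\f$ and $\nabla\psi$, and a scalar on its orthogonal complement. Its norm is $|\nabla\psi|/|\f|\leqslant1$. Thus $c=(\Lambda-2\delta)/(1+2\delta)$ is attained for every small $\delta$.
\end{proof}

One might expect that, once $D$ is allowed to degenerate, every asymptotically stable system has a bounded Standard Form for some choice of $\psi$. This is false even for polynomial systems. Let $\q=(x,y,z,u)\in\mathbb C^4=\R^8$, $s=|x|^2$ and $y=y_1+iy_2$, and consider
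\begin{equation}
\label{sys}
\begin{aligned}
\dot x&=\tfrac12(is^2-g)\,x\,,\qquad g=(s^4-|z|^2)^2-\tfrac14s^8+Ks^9\,,\\
\dot y&=(is^9+s^3-|y|^6)\,y\,,\\
\dot z&=(i\operatorname{Re}x^2-s^3-|z|^4)\,z+s^3(sy_1+iy_2\operatorname{Im}x^2)\,,\\
\dot u&=(i+s-|u|^2)\,u\,.
\end{aligned}
\end{equation}

\begin{theorem}
\label{thm4}
For every sufficiently large integer $K$, the origin of \eqref{sys} is globally asymptotically stable. If $\psi$ is $C^1$ on a punctured neighborhood of the origin, with $\dot\psi\leqslant0$ and $|\nabla\psi|\geqslant c|\f|$ for some $c>0$, then $\liminf_{\q\to0}\psi(\q)=-\infty$. Consequently, no such $C^1$ function that is bounded below satisfies \eqref{SF} with bounded $D,Q$.
\end{theorem}

The oscillator $z$ responds to the phase $1/s-\arg y$ and, through $g$, locks it. This creates an attracting spiral valley, and the potential must drop by an infinite amount along it. Valleys of infinite length are a known obstruction to gradient inequalities for a given function \cite{bdlm}. Here the polynomial dynamics forces one on every Lyapunov function.

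For $x\neq0$, put
\begin{align*}
x^2=se^{i\tau},\quad\lambda=1/s,\quad y=|y|e^{i\theta},\quad\chi=\lambda-\theta-\pi/4,\quad b=\sqrt{2/\pi}\,.
\end{align*}
Angles are lifted continuously along solutions. Then \eqref{sys} gives
\begin{align}
\label{polar}
\dot s=-gs\,,\qquad\dot\lambda=g/s\,,\qquad\dot\tau=s^2\,,\qquad\dot\theta=s^9\,.
\end{align}
If $y\equiv0$, we let $\theta$ be any solution of the last equation. Set $s_0=1/(2K)$. In the next lemma and in the stability proof, all implied constants are independent of $K$.

\begin{lemma}
\label{lem4}
There is a smooth function $\zeta$ on $\{x\neq0\}$, differing from $w=s^{-2}e^{-i\lambda\sin\tau}z$ by a function of $(x,y)$, with the following property. On
\begin{align*}
W=\{0<s\leqslant s_0,\ |y|^2\leqslant2s,\ |z|\leqslant2s^{3/2}\}
\end{align*}
we have $\zeta=w+O(s^{1/2})$. Along any solution of $\dot\q=\f+\mathbf v$ with $|\mathbf v|\leqslant\frac14s^{19/2}$, we have in $W$
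\begin{align}
\label{zeta}
\dot\zeta=-s^3\left[\zeta-b\,s^{-1/2}|y|\cos\chi+O(s^{1/2})\right].
\end{align}
\end{lemma}
\begin{proof}
The perturbation changes $\dot s/s$ and $\dot\tau$ by $O(s^9)$, and $\dot\lambda$ by $O(s^8)$. On $W$ we have $g=O(s^6)$. Therefore
\begin{align*}
\dot s/s=O(s^6),\quad\dot\lambda=O(s^5),\quad\lambda\dot\tau=s+O(s^8),\quad\dot y=O(s^{7/2}),\quad w=O(s^{-1/2})\,.
\end{align*}
When $w$ is differentiated, the term $i\operatorname{Re}x^2=is\cos\tau$ cancels the leading part of $-i\lambda\dot\tau\cos\tau$. What remains is
\begin{align*}
\dot w=-s^3w+s^2h+O(s^{9/2})\,,\qquad h=(y_1+iy_2\sin\tau)\,e^{-i\lambda\sin\tau}\,.
\end{align*}
The mean of $h$ over $\tau$ is $\langle h\rangle=y_1J_0(\lambda)+y_2J_1(\lambda)$. The Bessel functions satisfy \cite{watson}
\begin{align*}
J_0(\lambda)+iJ_1(\lambda)=b\lambda^{-1/2}e^{i(\lambda-\pi/4)}+O(\lambda^{-3/2})\,,
\end{align*}
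so $\langle h\rangle=b\,s^{1/2}|y|\cos\chi+O(s^2)$.

Let $H(\lambda,\tau,y)=\int_0^\tau(h-\langle h\rangle)\,d\tau'$. It is $2\pi$-periodic in $\tau$ and real-linear in $y$. Uniformly in $\lambda$, the functions $H$, $\partial_\tau H$ and $\partial_\lambda H$ are $O(|y|)$, and $\partial_yH=O(1)$. Hence $\dot H=s^2(h-\langle h\rangle)+O(s^{7/2})$, and $\zeta=w-H$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
\emph{Stability.} For $s\geqslant s_0$ we have $g\geqslant s^8/4$. Moreover,
\begin{align}
\label{radial}
\frac{d|y|}{dt}=(s^3-|y|^6)|y|\,,\quad\frac{d|u|}{dt}=(s-|u|^2)|u|\,,\quad\frac{d|z|}{dt}\leqslant-(s^3+|z|^4)|z|+s^4|y|\,.
\end{align}
So every solution is bounded in forward time and enters the forward invariant set
\begin{align*}
\mathcal B=\{s\leqslant s_0,\ |y|\leqslant1,\ |z|\leqslant1\}\,.
\end{align*}
By \eqref{radial}, the variables $y,z,u$ remain small if they start small and $s$ remains small, and they tend to zero if $s$ does. It is therefore enough to control $s$. The set $x=0$ is invariant, so assume $x\neq0$.

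We claim that, for $K$ large, a solution starting in $\mathcal B$ satisfies $\chi(t)>\chi(0)-2\pi$ for all $t\geqslant0$. Choose $\chi_*\in\pi/2+\pi\mathbb Z$ with $\chi(0)-2\pi<\chi_*\leqslant\chi(0)-\pi$. Suppose that $\chi$ first reaches $\chi_*$ at time $t_1$, and put $\sigma=s(t_1)$ and $L=\sigma^{-4}$.

Since $g\geqslant-s^8/4$, we have $\dot\chi\geqslant-s^7$. Consider an interval $[t,t_1]\subset[0,t_1]$ of length at most $L$ on which $s\leqslant2\sigma$. Then
\begin{align*}
0\leqslant\chi(t)-\chi_*\leqslant128\sigma^3\,,\qquad0\leqslant\theta(t_1)-\theta(t)\leqslant512\sigma^5\,.
\end{align*}
Thus $\lambda(t)=1/\sigma+O(\sigma^3)$ and $s(t)=\sigma(1+O(\sigma^4))$. For $K$ large, these estimates exclude both $s(t)=2\sigma$ and $t=0$. By continuity, $t_1>L$ and the estimates hold on all of $I=[t_0,t_1]$, where $t_0=t_1-L$. In particular, $\cos\chi=O(\sigma^3)$ on $I$, and $\int s^3dt\geqslant1/(4\sigma)$ over each third of $I$.

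Let $m=\max_Is^3$. The first equation in \eqref{radial} gives $|y|^6\leqslant m/(1-e^{-6m(t-t_0)})$. Hence $|y|^2\leqslant2s$ on the last two thirds of $I$. There we have $d|z|/dt\leqslant-s^3(|z|-\sqrt{2m})$, so on the last third
\begin{align*}
|z|\leqslant\sqrt{2m}+e^{-1/(4\sigma)}\leqslant2s^{3/2}\,.
\end{align*}
Lemma \ref{lem4} applies on that third, with $\mathbf v=0$. It gives $\zeta=O(\sigma^{-1/2})$ and $\dot\zeta=-s^3[\zeta+O(\sigma^{1/2})]$. Therefore $\zeta(t_1)$ and $w(t_1)$ are $O(\sigma^{1/2})$. Since
\begin{align}
\label{gw}
g/s^8=(1-|w|^2)^2-\tfrac14+Ks\,,
\end{align}
we obtain $\dot\chi(t_1)\geqslant\sigma^7/2-\sigma^9>0$. This is impossible at a first arrival from above, and the claim follows.

The claim says that
\begin{align*}
\lambda(t)>\lambda(0)-2\pi+\int_0^ts^9\,dt'\,.
\end{align*}
So $s$ remains small if it starts small. If the integral diverges, then $s\to0$ by this inequality. If it converges, then $s\to0$ because $\dot s$ is bounded. The origin is therefore globally asymptotically stable.

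\emph{Divergence of the potential.} Fix such a $K$, on which constants may now depend, and let $\psi$ be as in the statement. The origin is the only fixed point, so $\nabla\psi\neq0$. Consider the continuous vector field
\begin{align}
\label{descent}
\dot\q=\f-\tfrac14s^{19/2}\,\frac{\nabla\psi}{|\nabla\psi|}\,.
\end{align}
Put $Y=|y|^2/s$, $U=|u|^2/s$ and $X=\zeta-b\cos\chi$. Take a maximal solution, which exists by Peano's theorem, starting with $s(0)$ small, $Y=U=1$, $\chi=-\pi/4$ and $X=0$. The last condition is met by the choice of $z(0)$. We show that the inequalities
\begin{align}
\label{trap}
|Y-1|\leqslant\tfrac1{100}\,,\quad|U-1|\leqslant\tfrac12\,,\quad|X|\leqslant\tfrac1{100}\,,\quad-\tfrac\pi2\leqslant\chi\leqslant0
\end{align}
persist. While they hold, we have
\begin{align}
\label{theta}
\tfrac12s^9\leqslant\dot\theta\leqslant\tfrac32s^9\,,\qquad|\lambda-\theta|\leqslant\tfrac\pi4\,.
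\end{align}
In particular $s\leqslant2s(0)$. Also $|\zeta|\leqslant1$ and $H=O(s^{1/2})$, so $|z|=O(s^2)$. The solution thus lies in $W$, with $g=O(s^8)$ and $|\q|=O(s^{1/2})$. Equations \eqref{sys}, \eqref{zeta} and \eqref{gw} now give
\begin{align*}
\dot Y&=2s^3(1-Y^3)Y+O(s^8)\,,\\
\dot U&=2s(1-U)U+O(s^8)\,,\\
\dot\chi&=s^7\left[(1-|\zeta|^2)^2-\tfrac14+O(s^{1/2})\right],\\
\dot X&=-s^3\left[X-b(\sqrt Y-1)\cos\chi+O(s^{1/2})\right].
\end{align*}
For small $s(0)$, the motion is strictly inward at each boundary in \eqref{trap}:
\begin{itemize}
\item For $Y$ and $U$ this is immediate. For $X$ it follows from $b\,|\sqrt Y-1|<1/200$.
\item At $\chi=-\pi/2$ we have $|\zeta|\leqslant0.01$, so $\dot\chi>0$.
\item At $\chi=0$ we have $0.78\leqslant|\zeta|\leqslant0.81$. Then $(1-|\zeta|^2)^2<0.16$, so $\dot\chi<0$.
\end{itemize}
Hence \eqref{trap} persists. By \eqref{theta}, $s$ is bounded away from zero on bounded time intervals, so the solution exists for all $t\geqslant0$. If $\theta$ were bounded, then $s$ and $\dot\theta$ would be bounded away from zero, a contradiction. So $\theta\to\infty$ and $\q\to0$.

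Finally, the $u$ component of $\f$ gives $|\f|\geqslant|u|\geqslant\sqrt{s/2}$. Along \eqref{descent}, therefore,
\begin{align*}
\frac{d}{dt}\psi(\q(t))\leqslant-\tfrac14s^{19/2}|\nabla\psi|\leqslant-\frac c6\,s^{10}\leqslant-\frac c9\,\frac{\dot\theta}{\theta+\pi/4}\,.
\end{align*}
Integration gives $\psi(\q(t))\to-\infty$. The last assertion follows because \eqref{SF} with bounded matrices implies $\dot\psi\leqslant0$ and $|\f|\leqslant\mathrm{const}\cdot|\nabla\psi|$.
\end{proof}

Two small systems illustrate how the regularity classes and the two forms differ.

\begin{example}[Smooth but Not Analytic]
Let $R=x^2+y^2$ on $\R^2$ and
\begin{align*}
\f=(x^2+2y^2)\,(-y-xR,\ x-yR)\,.
\end{align*}
Then $R$ is a proper global Lyapunov function, so Theorem \ref{thm1}(a) gives a smooth Canonical Form. No nonconstant analytic $\phi$ gives an analytic one near the origin. Indeed, normalize $\phi(0)=0$. Then $\phi$ would vanish on the complex lines $x^2+2y^2=0$, and so would its lowest homogeneous part $\phi_0$. On the other hand, $\dot\phi\leqslant0$ forces the angular derivative of $\phi_0$ to be nonpositive, hence zero. Thus $\phi_0$ is a nonzero multiple of a power of $R$, which does not vanish on those lines.
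\end{example}

\begin{example}[Overshoot]
\label{ex2}
On $\R\times\mathbb C$, consider
\begin{align*}
\dot x=-x^5\,,\qquad\dot z=(i+x^2-|z|^6)\,z\,.
\end{align*}
For $\psi=x^2/2+|z|^{12}/12$, Young's inequality gives $\dot\psi\leqslant-\frac23x^6-\frac13|z|^{18}$. The only zero of the complexified field is the origin, so Theorem \ref{thm1}(c) gives a polynomial Canonical Form.

However, no Lipschitz function $\phi$, of class $C^1$ off the origin, gives a bounded Standard Form. Suppose one does, with $\phi(0)=0$. Then $\phi\geqslant0$ near the origin and $|\nabla\phi|\geqslant c|\f|\geqslant c|z|$. Start at $x=z=\varepsilon$. The inequality $x\geqslant\varepsilon/2$ lasts for a time at least $\varepsilon^{-4}/2$. During that time $\log|z|$ grows at rate at least $\varepsilon^2/8$ until $|z|$ reaches $r=(\varepsilon^2/8)^{1/6}$. For small $\varepsilon$ it does reach $r$, at a point where $\phi=O(\varepsilon)$. Steepest descent from that point over a length $r/2$ lowers $\phi$ by at least $cr^2/4\gg\varepsilon$, contradicting $\phi\geqslant0$.
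\end{example}

The defect in Example \ref{ex2} can be repaired by a cusp. By \L ojasiewicz's gradient inequality, a small positive power of $\psi$ has gradient bounded away from zero near the origin, and so gives bounded $D,Q$ there. Theorem \ref{thm4} excludes every such repair. Earlier counterexamples in converse Lyapunov theory exclude a class of functions, such as the analytic \cite{ae,lf} or the semialgebraic \cite{planar} ones. Theorem \ref{thm4} excludes the representation itself, for all potentials that are $C^1$ off the origin and bounded below. In particular, the port-Hamiltonian realization of a stable system considered in \cite{ortega} cannot in general be made continuous at the equilibrium. For systems without ports and with bounded matrices, the energy asked for in \cite{karsai} need not exist.

Some questions remain. We have not prescribed the diffusion matrix, the matrices of Theorem \ref{thm3} may be discontinuous on $Z$, and we do not know the least dimension in which the conclusion of Theorem \ref{thm4} can hold.

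In conclusion, the equivalence between global Lyapunov functions and potential functions survives the requirement of regular matrices in the Canonical Form, under exact conditions on the values of the function at the fixed points. Every smooth system has such a form with a complete potential. The Standard Form carries additional dynamical information. With uniformly positive diffusion it is governed by the single number $\Lambda$, and even with degenerate diffusion it can fail for a globally stable polynomial system.

\end{document}
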